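# Sharp constants for $\mathcal Z_p$-norms of random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latała conjectured, and Latała and Nayar proved, that $(\mathbb E\|X\|_{\mathcal Z_p(X)}^p)^{1/p}\le C\sqrt{(n+p)/p}$ for every random vector $X$ in $\mathbb R^n$ and every $p\ge2$. We show that the best constant is $C=2$. Latała and Nayar asked whether rotationally invariant vectors are extremal, or equivalently whether $\ell_2^n$ has the largest $p$-summing constant among $n$-dimensional real normed spaces. In every dimension $n\ge2$ we prove that this is true for $p=4$, for $p=6$ and for all sufficiently large even $p$, and false whenever $p$ is not an even integer. The supremum of the factor by which it can fail is $3^{1/4}$.

## 1. Introduction

Throughout, $n\ge2$, $p\ge2$, and all spaces are real. For a nondegenerate random vector $X$ in $\mathbb R^n$ with finite $p$th moment, put
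$$\|s\|_{\mathcal Z_p(X)}=\sup\{|\langle t,s\rangle|:\ \mathbb E|\langle t,X\rangle|^p\le1\},\qquad C_{n,p}=\sup_X\big(\mathbb E\|X\|^p_{\mathcal Z_p(X)}\big)^{1/p}.$$
Equivalently (see [LN]), $C_{n,p}$ is the least constant such that
$$(\mathbb E\|X\|^p)^{1/p}\le C_{n,p}\sup_{\|t\|_*\le1}(\mathbb E|\langle t,X\rangle|^p)^{1/p}\tag{1}$$
for all norms on $\mathbb R^n$ and all $X$. It suffices to test (1) on finitely supported $X$. Thus $C_{n,p}$ is also the supremum of the $p$-summing constants $\pi_p(F)$ over $n$-dimensional normed spaces $F$.

Let $\sigma$ be the uniform probability measure on $S^{n-1}$, and set
$$c_p=\int|u_1|^p\,d\sigma=\frac{\Gamma(\frac n2)\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac{n+p}2)},\qquad H_{n,p}=c_p^{-1/p},\qquad D_k=\binom{n+k-1}{k}.$$
Rotationally invariant vectors give the value $H_{n,p}=\pi_p(\ell_2^n)$, so $C_{n,p}\ge H_{n,p}$.

### Previous results

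It is classical that $C_{n,2}=H_{n,2}=\sqrt n$. Latała [L, Problem 1] conjectured that $C_{n,p}\le C\sqrt{(n+p)/p}$. He proved the bound for unconditional $X$ and even $p$ [L, Proposition 2], with a constant that equals $H_{n,p}$.

Latała and Nayar [LN] proved the conjecture in general. To my knowledge, their bounds
$$C_{n,2k}^{2k}\le D_k,\qquad C_{n,p}\le2\sqrt e\,\sqrt{(n+p)/p}\tag{2}$$
are the best previously known. They asked whether $C_{n,p}=H_{n,p}$.

Recently Zhang [Z] proved the comparison of weak and strong moments for all log-concave vectors. Together with (2), this removes unconditionality from [L, Theorem 4] and answers [L, Problem 2]. The orders of magnitude in both problems of [L] are therefore known. This paper concerns the exact constants.

### New results

**Theorem 1.** *Let $n\ge2$.*

*(a) $C_{n,p}=H_{n,p}$ for $p=4$ and $p=6$. That is,*
$$C_{n,4}^4=\frac{n(n+2)}3,\qquad C_{n,6}^6=\frac{n(n+2)(n+4)}{15}.$$

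*(b) There is $p_0(n)$ such that $C_{n,p}=H_{n,p}$ for every even integer $p\ge p_0(n)$.*

*(c) If $p>2$ is not an even integer, then $C_{n,p}>H_{n,p}$.*

In each dimension this decides the Latała–Nayar question for all but finitely many real $p\ge2$. Since $C_{n,p}$ is nonincreasing in $p$, part (b) also gives
$$C_{n,p}^p\sim \frac{\sqrt\pi}{\Gamma(n/2)}\,(p/2)^{(n-1)/2}\qquad(p\to\infty,\ p\text{ real}),$$
whereas (2) gives the order $p^{n-1}$.

**Theorem 2.** *For all $n,p\ge2$,*
$$C_{n,p}^2\le\sqrt3+\frac{4(n-1)}p.\tag{3}$$
*Moreover,*
$$\sup_{n,p}\frac{C_{n,p}}{\sqrt{(n+p)/p}}=2,\qquad \sup_{n,p}\frac{C_{n,p}}{H_{n,p}}=3^{1/4}.$$

So the optimal constant in Latała's conjecture is $2$. Also $\pi_p(F)\le3^{1/4}\pi_p(\ell_2^{\dim F})$ for all $p\ge2$, and this constant is optimal.

**Theorem 3.** *Put $\kappa_2=1/(n+2)$ and $\kappa_3=3/(n+4)$. For $k\in\{2,3\}$ and $2k-2\le p\le2k$,*
$$C_{n,p}^{-p}\ge\frac1{D_k}+\Big(\frac1n-\frac1{D_k}\Big)\kappa_k^{p/2-1}.\tag{4}$$
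*Equality holds on the whole interval if $k=2$ and $n\in\{2,3,7,23\}$, or if $k=3$ and $n\in\{2,8,23\}$.*

I do not settle the even exponents with $8\le p<p_0(n)$. The proof of Theorem 1(b) uses compactness and gives no explicit value of $p_0(n)$.

**Sources of the methods.** Rank bounds for entrywise powers of matrices are the method of [LN]; see also Alon [A]. The Euclidean counterpart of (4) is due to Bilyk, Glazyrin, Matzke, Park and Vlasiuk [BGMPV], and we use Hermite interpolation as they do. Their positive-definiteness argument is unavailable for general norms, and Lemma 5 replaces it. Theorem 1(c) is a short consequence of Lemma 4 and a known fact about frame energies, also noted in [BGMPV]. The proof of Theorem 1(b) uses Minty's parametrization of monotone sets. Its first step is modelled on the derivation of the centro-affine isoperimetric inequality from the Blaschke–Santaló inequality.

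## 2. Configurations and lower bounds

For an origin-symmetric convex body $K\subset\mathbb R^n$, let
$$\Gamma_K=\{(x,y)\in K\times K^\circ:\ \langle x,y\rangle=1\}.$$
A *configuration* is a pair $(K,P)$, where $P$ is a finitely supported probability measure on $\Gamma_K$ that is invariant under $(x,y)\mapsto(-x,-y)$. Set
$$\lambda_p(K,P)=\sup_{t\in K^\circ}\int|\langle x,t\rangle|^p\,dP.$$
Then
$$C_{n,p}^{-p}=\inf_{(K,P)}\lambda_p(K,P).\tag{5}$$
Indeed, take a finitely supported $X$ in (1), and let $y(X)$ be a norming functional for $X$. Reweight the probability by $\|X\|^p/\mathbb E\|X\|^p$, and let $P$ be the symmetrized law of $(X/\|X\|,y(X))$. Then $\lambda_p$ is the ratio of the weak to the strong $p$th moment of $X$. Conversely, the first coordinate of any configuration may be used as $X$ in (1).

By (5), $C_{n,p}$ is nonincreasing in $p$. The same is true of $H_{n,p}$.

Given a configuration, let $(x,y)$ and $(x',y')$ be independent with law $P$, and put
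$$a=\langle x,y'\rangle,\qquad m_j=\mathbb Ea^j.$$
Then
$$|a|\le1,\qquad \mathbb E|a|^p\le\lambda_p(K,P).\tag{6}$$

Lower bounds for $C_{n,p}$ come from the frame energy $I_p(\mu)=\iint|\langle u,v\rangle|^p\,d\mu(u)\,d\mu(v)$.

**Lemma 4.** *If $\mu$ is a probability measure on $S^{n-1}$ whose support spans $\mathbb R^n$, then $C_{n,p}^p\ge1/I_p(\mu)$.*

*Proof.* Let $X$ have law $\mu$, and put $f(v)=\mathbb E|\langle v,X\rangle|^p$. For $v\in S^{n-1}$, testing with $t=f(v)^{-1/p}v$ gives $\|v\|^p_{\mathcal Z_p(X)}\ge1/f(v)$. Integrate and apply Jensen's inequality. ∎

By the Funk–Hecke formula, the kernel $|\langle u,v\rangle|^p$ annihilates odd spherical harmonics. It acts on harmonics of degree $2l$ by the multiplier
$$c_p\prod_{i=0}^{l-1}\frac{p-2i}{p+n+2i}.\tag{7}$$
For even $p$ all these numbers lie in $[0,c_p]$. In that case the kernel is positive semidefinite and $I_p(\mu)\ge c_p$, which is Sidelnikov's inequality.

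**Proof of Theorem 1(c).** If $p$ is not an even integer, (7) is negative for some $l\ge1$. Take a nonzero harmonic $Y$ of degree $2l$, and let $d\mu=(1+\varepsilon Y)\,d\sigma$ with $\varepsilon>0$ small. Then $I_p(\mu)<c_p$, and Lemma 4 applies. ∎

## 3. Exponents up to six

Let $P$ have atoms $(x_i,y_i)$ with masses $P_i$. Consider the matrices
$$A_j=\big(\sqrt{P_iP_l}\,\langle x_i,y_l\rangle^j\big)_{i,l},\qquad j\ge0,$$
which need not be symmetric. We have
$$\operatorname{tr}A_j=1,\qquad\operatorname{rank}A_j\le D_j,\qquad\langle A_j,A_l\rangle_{HS}=m_{j+l}.\tag{8}$$
The rank bound holds because homogeneous polynomials of degree $j$ form a space of dimension $D_j$. Since the trace is $1$, the singular values of $A_j$ have sum at least $1$.

**Lemma 5.** *Every configuration satisfies*
$$m_2\ge\frac1n,\qquad m_4\ge c_4+\frac2{n+2}\Big(m_2-\frac1n\Big),\qquad m_6\ge c_6.$$

*Proof.* The first inequality is Cauchy–Schwarz for the singular values of $A_1$.

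Let $s_1\ge\dots\ge s_{D_2}\ge0$ be the singular values of $A_2$, padded with zeros if necessary. Testing $A_2$ on the unit vector $(\sqrt{P_i})_i$ gives $s_1\ge m_2$. Put
$$e_1=\frac1n,\qquad e_i=\frac2{n(n+2)}\quad(2\le i\le D_2).$$
Then $\sum e_i^2=3/(n(n+2))=c_4$, and
$$\sum s_ie_i=\frac2{n(n+2)}\sum s_i+\frac{s_1}{n+2}\ge c_4+\frac{m_2-1/n}{n+2}.$$
The second inequality now follows from $m_4=\sum s_i^2\ge2\sum s_ie_i-\sum e_i^2$. Since $nm_2\ge1$, it implies
$$m_4\ge c_4\,\frac{1+2nm_2}3\ge c_4\sqrt{nm_2}.\tag{9}$$

Next let $s_1\ge\dots\ge s_{D_3}$ be the singular values of $A_3$, and put $\beta=(\frac1n\sum_{i\le n}s_i^2)^{1/2}$. Since $A_1$ has rank at most $n$, von Neumann's trace inequality and Cauchy–Schwarz give
$$m_4=\langle A_3,A_1\rangle_{HS}\le\beta\sqrt{nm_2}.$$
By (9), $\beta\ge c_4$. Also $\sum_{i>n}s_i\ge1-n\beta$. Put $b=6/(n(n+2)(n+4))$. Using $s_i^2\ge2bs_i-b^2$ for $i>n$, we get
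$$m_6\ge n\beta^2+2b(1-n\beta)-(D_3-n)b^2.$$
The right side increases for $\beta\ge b$, and $c_4\ge b$. Moreover $(D_3-n)b=\frac{n-1}{n+2}=1-nc_4$. Hence
$$m_6\ge nc_4^2+b\,\frac{n-1}{n+2}=\frac{15}{n(n+2)(n+4)}=c_6.\qquad∎$$

**Theorem 1(a)** follows from (5), (6) and Lemma 5.

**Proof of Theorem 3.** Write $\kappa=\kappa_k$, and let
$$\nu=D_k^{-1}\delta_1+\kappa^{-1}(n^{-1}-D_k^{-1})\,\delta_\kappa.$$
Direct substitution gives $\int u^j\,d\nu=c_{2j}$ for $j=k-2,k-1,k$. The right side of (4) equals $\int u^{p/2}d\nu$, so the endpoint cases follow from Lemma 5.

Assume now that $r=p/2-k+2\in(1,2)$. Let $g(u)=\alpha_0+\alpha_1u+\alpha_2u^2$ agree with $u^r$ at $1$, and in value and first derivative at $\kappa$. The third derivative of $u^r$ is negative, so the Hermite remainder formula gives $g(u)\le u^r$ on $[0,1]$. In particular $\alpha_0\le0$. Strict convexity of $u^r$ gives $\alpha_2>0$. Finally,
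$$\alpha_0+\tfrac\kappa2\alpha_1=g(\kappa)-\tfrac\kappa2g'(\kappa)=(1-\tfrac r2)\kappa^r>0.$$
Therefore $\alpha_1>0$. Since $2/(n+2)\ge\kappa/2$, we also have $\alpha_0+2\alpha_1/(n+2)>0$.

By (6) and Lemma 5,
$$\mathbb E|a|^p\ge\sum_{i=0}^2\alpha_im_{2(k-2+i)}\ge\sum_{i=0}^2\alpha_ic_{2(k-2+i)}=\int u^{k-2}g(u)\,d\nu=\int u^{p/2}\,d\nu.$$
For $k=2$, the second inequality uses $m_0=c_0=1$. For $k=3$, the difference of its two sides is at least $(\alpha_0+\frac{2\alpha_1}{n+2})(m_2-\frac1n)\ge0$. This proves (4).

For equality, suppose there are $D_k$ unit vectors whose uniform measure $\mu$ has $I_2(\mu)=1/n$, and whose pairwise squared inner products lie in $\{0,\kappa_k\}$. Then $I_p(\mu)$ equals the right side of (4), and Lemma 4 gives equality.

Such systems are obtained by taking one vector from each antipodal pair of a tight spherical $(2k+1)$-design [DGS, BGMPV]. For $k=2$, use the $3$, $6$, $28$ and $276$ equiangular lines in dimensions $2,3,7,23$. For $k=3$, use the regular octagon, the roots of $E_8$, and the $4600$-point design in $\mathbb R^{23}$. ∎

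## 4. The optimal universal constants

To handle large $p$ uniformly in $n$, we apply the rank bound to a Chebyshev polynomial instead of a monomial.

**Lemma 6.** *For every integer $j\ge3$,*
$$C_{n,3j}^2\le1.72+1.3\,\frac{n-1}{j+1}.$$

*Proof.* Let $q$ be the polynomial of degree $j$ with $q(w+w^{-1})=w^j+w^{-j}$. Then $|q|\le2$ on $[-2,2]$. Put $b=36\cdot5^{-5/3}>2.46$. By AM–GM, $w+w^{-1}=5(w/5)+w^{-1}\ge\sqrt b\,w^{2/3}$ for $w>0$. Consequently
$$q(z)^2\le4+(|z|/\sqrt b)^{3j}\qquad(z\in\mathbb R).$$

Given a configuration, put $z_0=2^{1/j}\sqrt b/\|a\|_{3j}$. Then $\mathbb Eq(z_0a)^2\le12$. The matrix $(\sqrt{P_iP_l}\,q(z_0\langle x_i,y_l\rangle))_{i,l}$ has trace $q(z_0)$ and rank at most $\binom{n+j}j$. Hence
$$q(z_0)^2\le12\binom{n+j}j\le\frac{12}{j!}\Big(n+\frac{j+1}2\Big)^j.$$

Let $\beta=2^{5/3}$. We have $j!/3\ge((j+1)/\beta)^j$: this is an equality for $j=3$, and the induction step follows from $\beta>e$. Thus $q(z_0)^2\le M^j$, where
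$$M=4^{1/j}\beta\Big(\frac n{j+1}+\frac12\Big),\qquad M^{-1}\le\frac2\beta<0.63.$$
If $z_0>2$, write $z_0=w+w^{-1}$ with $w>1$. Then $w^2\le M$, so $z_0^2\le M+2+M^{-1}$. This bound also holds if $z_0\le2$.

For $j\ge3$ we have $4^{-1/j}\le j/(j+\log4)\le1-1.25/(j+1)$. Therefore
$$b\,\|a\|_{3j}^{-2}=4^{-1/j}z_0^2\le\frac{\beta n}{j+1}+\frac\beta2+2.63\Big(1-\frac{1.25}{j+1}\Big)\le\beta\,\frac{n-1}{j+1}+4.22.$$
Divide by $b$ and use (5) and (6). ∎

**Proof of Theorem 2.** *The bound (3).* By Lemma 5 and AM–GM,
$$C_{n,2}^2=n,\qquad C_{n,4}^2\le\frac{n+1}{\sqrt3},\qquad C_{n,6}^2\le\frac{n+2}{15^{1/3}}.$$
By monotonicity in $p$, these give (3) on $[2,4]$, $[4,6]$ and $[6,9]$ respectively. For $p\ge9$, apply Lemma 6 with $j=\lfloor p/3\rfloor$. In particular, $C_{n,p}\le2\sqrt{(n+p)/p}$.

*Comparison with $H_{n,p}$.* Put $g_k=((2k-1)!!)^{1/k}$. Then
$$H_{n,2k}^2=\frac1{g_k}\prod_{i=1}^k(n+2i-2)^{1/k}=\prod_{i=1}^k\Big(1+\frac{n-1}{2i-1}\Big)^{1/k}\ge1+\frac{n-1}{g_k}.\tag{10}$$
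The first expression shows that $g_kH_{n,2k}^2$ increases with $k$. For $(k,l)=(1,2),(2,3),(3,5)$ we have $g_l/g_k\le\sqrt3$. So for $p\in[2k,2l]$,
$$C_{n,p}^2\le C_{n,2k}^2=H_{n,2k}^2\le\sqrt3\,H_{n,2l}^2\le\sqrt3\,H_{n,p}^2.$$

For $p\ge9$, put $j=\lfloor p/3\rfloor$ and $k=\lceil3(j+1)/2\rceil$. Then $2k\ge p$ and $6\le k\le1.6(j+1)$. For $k\ge6$ we have $g_k\le0.8k$: indeed $11!!\le4.8^6$, and the induction step uses $(1+1/k)^k\ge2.5$. By (10) and Lemma 6,
$$\sqrt3\,H_{n,p}^2\ge\sqrt3+\frac{\sqrt3}{1.28}\cdot\frac{n-1}{j+1}\ge C_{n,3j}^2\ge C_{n,p}^2.$$

*Sharpness.* For $n=4^m$ there are $n/2+1$ orthonormal bases of $\mathbb R^n$ such that vectors from different bases have inner product $\pm n^{-1/2}$ (the Kerdock construction, see [CCKS]). For fixed $p<4$, the uniform measure $\mu$ on their union satisfies
$$I_p(\mu)=\frac{2+n^{2-p/2}}{n(n+2)}\sim n^{-p/2}.$$
By Lemma 4, $C_{n,p}\ge(1-o(1))\sqrt n$ along these dimensions. On the other hand, $H_{n,p}\sim\sqrt n/\|g\|_p$, where $g$ is a standard Gaussian variable. The two suprema are therefore at least $\sqrt p$ and $\|g\|_p$. Letting $p\uparrow4$ gives $2$ and $3^{1/4}$. ∎

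## 5. Large even exponents: proof of Theorem 1(b)

Fix $n$ and put $d=n-1$. In this section, constants in $\lesssim$ depend only on $n$. Note that $p^{d/2}c_p$ tends to a positive limit.

Suppose that Theorem 1(b) fails. Then, along a sequence of even $p\to\infty$, there are configurations with
$$\lambda_p(K_p,P_p)<c_p.\tag{11}$$
We pass to subsequences without further comment. The problem is linearly invariant, so by John's theorem we may assume that $K_p$ converges to a symmetric convex body $K$. We may also assume that $P_p$ converges weakly to a symmetric probability measure $P$ on $\Gamma=\Gamma_K$.

Step 1 shows that $K$ is an ellipsoid. Steps 2–5 show that (11) is impossible for bodies near an ellipsoid.

For $\xi=(x,y)$ and $\xi'=(x',y')$ in the hypersurface $\mathcal H=\{\langle x,y\rangle=1\}$, put
$$s=\tfrac12\big(\langle x,y'\rangle+\langle x',y\rangle\big).$$
Under $P_p\otimes P_p$, convexity, (6) and (11) give
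$$|s|\le1,\qquad\mathbb Es^p<c_p.\tag{12}$$

For a symmetric positive definite matrix $L$, define on $\mathcal H$
$$z=\tfrac12(Lx+L^{-1}y),\quad w=\tfrac12(Lx-L^{-1}y),\quad r=|z|,\quad u=z/r,\quad t=\langle u,u'\rangle.$$
We add a subscript $L$ when needed. We have $r^2=1+|w|^2$ and $s=\langle z,z'\rangle-\langle w,w'\rangle$. Consequently
$$1-s=rr'(1-t)-\tfrac12\big(|w-w'|^2-(r-r')^2\big)\le rr'(1-t).\tag{13}$$

### Step 1. The limit body is an ellipsoid

Define measures
$$e_p(d\xi)=c_p^{-1}\Big(\int s(\xi,\xi')^p\,P_p(d\xi')\Big)P_p(d\xi).$$
By (12), we may assume that $e_p\to e$ weakly, where $e$ is a measure on $\Gamma$ of mass at most $1$.

Fix $L$. We claim that every nonempty symmetric compact set $\omega\subset\Gamma$ satisfies
$$P(\omega)^2\le e(\omega)\,\big(\sup_\omega r\big)^d\,\sigma(u(\omega)).\tag{14}$$

Choose $R>\sup_\omega r$ and a symmetric open set $O\subset S^{n-1}$ containing $u(\omega)$. Let $V\subset\mathcal H$ be a symmetric compact neighbourhood of $\omega$, so small that $R_1=\sup_Vr<R$ and $u(V)\subset O$. Let $q$ be the least even integer with $q\ge R^2p$.

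Applying (13) to $(\xi,\pm\xi')$ gives $|s|\ge1-R_1^2(1-|t|)$ on $V\times V$. There is $t_0\in(0,1)$ such that $1-R_1^2(1-\tau)\ge\tau^{R^2}$ for $\tau\in[t_0,1]$. Hence
$$t^q\le s^p+t_0^q\quad\text{on }V\times V.$$
Apply Cauchy–Schwarz for the positive semidefinite kernel $\langle u,v\rangle^q$ to the measures $u_\#(P_p|_V)$ and $\sigma|_O$. Uniformly for $v\in u(V)$, we have $\int_O\langle v,v'\rangle^q\,d\sigma(v')=(1-o(1))c_q$. Therefore
$$(1-o(1))\,c_q^2\,P_p(V)^2\le\big(c_pe_p(V)+t_0^q\big)\,c_q\,\sigma(O).$$
Since $c_p/c_q\to R^d$, the limit gives $P(\omega)^2\le R^de(V)\sigma(O)$. Shrinking $V$, $O$ and $R$ proves (14).

We now use the Minty–Moreau parametrization [M]. For a convex function $\phi$ on $\mathbb R^n$, every $z\in\mathbb R^n$ can be written uniquely as $(x+y)/2$ with $y\in\partial\phi(x)$. Moreover, $x(z)$ and $y(z)$ are Lipschitz gradients of convex functions.

For $\phi=\frac12\|\cdot\|_K^2$, the graph of $\partial\phi$ is the cone $[0,\infty)\Gamma$, and the maps $x(z),y(z)$ are odd and homogeneous. Almost everywhere, their derivatives are symmetric positive semidefinite matrices $M$ and $2I-M$. Since $M$ is even and $0$-homogeneous, we regard it as an even function on $\Gamma$.

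The same parametrization, applied to $LK$, shows that $u_L:\Gamma\to S^{n-1}$ is a homeomorphism. Define measures on $\Gamma$ by
$$\nu_L(\omega)=\int_{u_L(\omega)}(r_L\circ u_L^{-1})^n\,d\sigma=\frac{\operatorname{vol}([0,1]\,z_L(\omega))}{\operatorname{vol}(B_2^n)}.$$
By the area formula, $\nu_L$ has density
$$J_L=\big|\det\tfrac12\big(LM+L^{-1}(2I-M)\big)\big|$$
with respect to $\nu_I$.

By inner regularity, (14) holds for symmetric Borel sets. Partition such a set into symmetric pieces on which $r$ is nearly constant. Using $r\ge1$ and Cauchy–Schwarz, we obtain
$$P(\omega)^2\le e(\omega)\,\nu_L(\omega)\tag{15}$$
for every symmetric Borel set $\omega$ and every $L$.

Taking $L^2=(2I-M+\delta I)(M+\delta I)^{-1}$ and letting $\delta\downarrow0$ shows that
$$\inf_LJ_L\le J:=\sqrt{\det M\,\det(2I-M)}.$$
The infimum may be taken over a fixed countable dense set of matrices. So for $\eta>0$ we can partition $\Gamma$ into countably many symmetric Borel sets, on each of which a single $L$ satisfies $J_L\le J+\eta$ almost everywhere. Apply (15) to each set, sum using Cauchy–Schwarz, and let $\eta\to0$. This gives
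$$1\le\int J\,d\nu_I\le\Big(\int\det M\,d\nu_I\int\det(2I-M)\,d\nu_I\Big)^{1/2}\le\frac{\sqrt{\operatorname{vol}K\cdot\operatorname{vol}K^\circ}}{\operatorname{vol}B_2^n}.$$
The last inequality is the area formula for $x(z)$ and $y(z)$ on $[0,1]z_I(\Gamma)$. These maps take values in $K$ and $K^\circ$. Almost every point has only one preimage, because norms are differentiable almost everywhere.

The Blaschke–Santaló inequality states that $\operatorname{vol}K\cdot\operatorname{vol}K^\circ\le(\operatorname{vol}B_2^n)^2$ for symmetric convex bodies, with equality only for ellipsoids (Saint-Raymond; see [MP]). Hence $K$ is an ellipsoid.

After a fixed linear change of coordinates, we assume that $K=B_2^n$. From now on $L=I$. Then $\Gamma=\{(u,u):u\in S^{n-1}\}$, and (15) shows that $P$ is absolutely continuous with respect to $\sigma$.

### Step 2. Normalization and the basic inequality

We have $\max_{\operatorname{supp}P_p}|w|\to0$. The second moment matrix of $(z,w)$ under $P_p$ tends to $\operatorname{diag}(\Sigma,0)$. Here $\Sigma$ is positive definite because $P\ll\sigma$.

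For an $n\times n$ matrix $N$, the linear map $\exp\begin{pmatrix}0&N^T\\N&0\end{pmatrix}$ of $(z,w)$ preserves the form $\langle z,z'\rangle-\langle w,w'\rangle$. At the limiting moment matrix, the derivative at $N=0$ of the transformed block $\mathbb E\,wz^T$ is $N\mapsto N\Sigma$, which is invertible. By the implicit function theorem, we can apply such maps, with $N=N_p\to0$, so that
$$\mathbb E\,wz^T=0,\qquad\varepsilon:=\max_{\operatorname{supp}P_p}|w|\to0.\tag{16}$$
We keep the letters $z,w,r,u,t$ for the transformed quantities. The function $s$ is unchanged, and (13) still holds.

Let $\mu=\mu_p$ be the law of $u$, a symmetric measure on $S^{n-1}$. We have $|r-r'|\le\varepsilon|w-w'|$. So (13) and $s\le1$ give $|w-w'|\le2|u-u'|$ for large $p$. Thus $w$ is an odd Lipschitz function of $u\in\operatorname{supp}\mu$. Extend it to an odd function on $S^{n-1}$ with Lipschitz constant $\lesssim1$.

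Put $h=p^{-1/2}$, and let $B(v,h)$ denote a cap of Euclidean radius $h$. If two atoms have $u,u'\in B(v,h)$, then by (13)
$$1-\langle x,y'\rangle\le2(1-s)\le8/p.$$
Testing (11) with $y'$ yields
$$\mu(B(v,h))\lesssim h^d\qquad(v\in S^{n-1}).\tag{17}$$

Define
$$\Delta=\frac{\mathbb Et^p}{c_p}-1\ge0,\qquad\mathcal E=\frac p{c_p}\,\mathbb E\,t_+^{p-1}|w-w'|^2,\qquad\theta^2=\int|w|^2\,d\mu,$$
$$\Omega(v)=\frac{2p}{c_p}\int\langle u,v\rangle_+^{p-1}(1-\langle u,v\rangle)\,d\mu(u).$$
Convexity gives $s^p\ge t^p+pt^{p-1}(s-t)$. Symmetry gives $\mathbb E\,t^{p-1}(s-t)=2\,\mathbb E\,t_+^{p-1}(s-t)$. By (13) and $rr'-1\le\frac12(|w|^2+|w'|^2)$,
$$s-t\ge\tfrac12(1-\varepsilon^2)|w-w'|^2-\tfrac12(1-t)(|w|^2+|w'|^2).$$
Combining these facts with (12), we obtain the basic inequality
$$\Delta+(1-\varepsilon^2)\,\mathcal E<\int|w|^2\,\Omega\,d\mu.\tag{18}$$
In particular $\theta>0$. By (17) and $\langle u,v\rangle_+\le e^{-|u-v|^2/2}$, we have $\Omega\lesssim1$. Thus
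$$\Delta+\mathcal E\lesssim\theta^2,\qquad\theta\to0.\tag{19}$$

### Step 3. Equidistribution at scale $h$

Let $\rho(v)=c_p^{-1}\int\langle u,v\rangle^p\,d\mu(u)$. Since $p$ is even, the multipliers (7) divided by $c_p$ lie in $[0,1]$. Expanding in spherical harmonics gives
$$\int(\rho-1)^2\,d\sigma\le\Delta.$$
Put $\tau=h+\theta^{1/(2n)}$, so that $\tau\to0$. Call $v\in S^{n-1}$ *good* if
$$\int_{B(v,h)}(\rho-1)^2\,d\sigma\le\tau h^d.$$
Let $\mathcal G$ be the set of good points and $\mathcal B$ its complement. Fubini's theorem, Markov's inequality, (17) and (19) give
$$\sigma(\mathcal B)+\mu(\mathcal B)\lesssim\theta^2/\tau\le\theta^{2-1/(2n)}.\tag{20}$$

Let $\ell$ be Lebesgue measure on $\mathbb R^d=e_n^\perp$, divided by the surface area of $S^{n-1}$. Put $Z=\int e^{-|y|^2/2}\,d\ell$. Then $c_p\sim2Zh^d$.

Take any sequence of good points $v_p$, and rotate so that $v_p=e_n$. We claim that the image of $h^{-d}\mu$ under $u\mapsto(u-v_p)/h$ converges vaguely to $\ell$.

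By (17), these measures have uniformly bounded mass on unit balls. So vague subsequential limits $\mu_\infty$ exist, and they are supported on $\mathbb R^d$. The same bound lets us pass to the limit in integrals of functions with a common Gaussian majorant. Using the symmetry of $\mu$, we get for $\zeta\in\mathbb R^d$
$$\rho\Big(\frac{e_n+h\zeta}{|e_n+h\zeta|}\Big)\longrightarrow Z^{-1}\int e^{-|y-\zeta|^2/2}\,d\mu_\infty(y).$$
By goodness, Fatou's lemma and continuity, the right side equals $1$ for $|\zeta|<1$. Hence $e^{-|y|^2/2}\mu_\infty$ and $e^{-|y|^2/2}\ell$ have the same Laplace transform near $0$. So $\mu_\infty=\ell$, which proves the claim.

Since the good points $v_p$ were arbitrary, limits obtained from this claim are uniform on $\mathcal G$. In particular,
$$\Omega\longrightarrow Z^{-1}\int\tfrac12|y|^2e^{-|y|^2/2}\,d\ell=\frac d2\quad\text{uniformly on }\mathcal G.\tag{21}$$

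### Step 4. Smoothing $w$

Let $\psi_0$ be the positive multiple of $e^{-|y|^2/2}$ with $\int\psi_0^2\,d\ell=1$. With convolution taken with respect to $\ell$,
$$\psi_0^2*\psi_0^2=Z^{-1}e^{-|y|^2/2},\qquad4\int(\partial_1\psi_0)^2\,d\ell=2.$$
Multiply $\psi_0$ by a wide cutoff and renormalize. This gives a fixed smooth, radial, compactly supported function $\psi\ge0$ on $\mathbb R^n$ whose restriction to $\mathbb R^d$ satisfies
$$\int\psi^2\,d\ell=1,\qquad\psi^2*\psi^2\le1.1\,Z^{-1}e^{-|y|^2/2},\qquad4\int(\partial_1\psi)^2\,d\ell\le2.2.$$

Set $k(u,v)=Z_p^{-1}\psi((u-v)/h)^2$, where $Z_p\sim h^d$ is chosen so that $\int k(u,v)\,d\sigma(v)=1$. For large $p$ and all $u,u'\in S^{n-1}$,
$$\int k(u,v)k(u',v)\,d\sigma(v)\le1.2\cdot\frac2{c_p}\langle u,u'\rangle_+^{p-1}.\tag{22}$$
Indeed, the left side vanishes unless $|u-u'|\lesssim h$. In that range, multiply both sides by $h^d$ and take $y\in\mathbb R^d$ with $|y|=|u-u'|/h$. The two sides become $(\psi^2*\psi^2)(y)+o(1)$ and $1.2\,Z^{-1}e^{-|y|^2/2}+o(1)$, uniformly.

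Let $b(v)=\int k(u,v)\,d\mu(u)$. By (17), $b\lesssim1$ and $|\nabla b|\lesssim1/h$. By Step 3, $b\to1$ uniformly on $\mathcal G$. Define
$$f(v)=w(v)+\frac1{\max(b(v),1/2)}\int(w(u)-w(v))\,k(u,v)\,d\mu(u),$$
$$Q(v)=\int|w(u)-f(v)|^2\,k(u,v)\,d\mu(u).$$
The function $f$ is odd. By (17), the integral in its definition is $O(h)$ and has Lipschitz constant $O(1)$. Therefore
$$|\nabla f|\lesssim1\ \text{ a.e.},\qquad Q\lesssim h^2.\tag{23}$$

Near a good point we have $b>1/2$, so there $f(v)=b(v)^{-1}\int w(u)k(u,v)\,d\mu(u)$. Hence, on $\mathcal G$,
$$Q(v)=\frac1{2b(v)}\iint|w(u)-w(u')|^2\,k(u,v)k(u',v)\,d\mu(u)\,d\mu(u').$$
By (22),
$$\int_{\mathcal G}Q\,d\sigma\le(1.2+o(1))\,h^2\mathcal E.\tag{24}$$

For $v\in\mathcal G$, a unit tangent vector $\zeta$ at $v$, and a coordinate $i$,
$$\partial_\zeta f_i(v)=b(v)^{-1}\int(w_i(u)-f_i(v))\,\partial_\zeta k(u,v)\,d\mu(u),$$
where derivatives are taken in $v$. By Step 3, uniformly in $v\in\mathcal G$ and $\zeta$,
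$$\int_{\{k>0\}}\frac{(\partial_\zeta k)^2}k\,d\mu=\frac4{h^2Z_p}\int(\partial_\zeta\psi)\Big(\frac{u-v}h\Big)^2d\mu(u)\le\frac{2.2+o(1)}{h^2}.$$
Apply Cauchy–Schwarz, maximize over $\zeta$, and sum over $i$. This gives $|\nabla f|^2\le(2.2+o(1))h^{-2}Q$ on $\mathcal G$. By (24), for large $p$,
$$\int_{\mathcal G}|\nabla f|^2\,d\sigma\le3\,\mathcal E.\tag{25}$$

### Step 5. Passing to the limit

Put $F_p=f/\theta$ and $\alpha=2-1/n>1$. By (19) and (25), $1_{\mathcal G}\nabla F_p$ is bounded in $L^2(\sigma)$. By (20) and (23),
$$\int_{\mathcal B}|\nabla F_p|^\alpha\,d\sigma\lesssim\theta^{2-1/(2n)-\alpha}=\theta^{1/(2n)}\to0.$$
The functions $F_p$ are odd, so by the Poincaré inequality they are bounded in $W^{1,\alpha}(S^{n-1})$. This space embeds compactly in $L^2$, because $\alpha>2d/(d+2)$. We may therefore assume that $F_p\to F$ in $L^2(\sigma)$, with $F$ odd. The weak $L^2$ limit of $1_{\mathcal G}\nabla F_p$ is then $\nabla F$. Thus $F\in W^{1,2}$ and
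$$\int|\nabla F|^2\,d\sigma\le3\limsup\,\mathcal E/\theta^2.\tag{26}$$

Consider the probability measure $d\gamma=k(u,v)\,d\mu(u)\,d\sigma(v)$. Its marginals are $\mu$ and $b\sigma$. By (19), (20), (23), (24) and $\tau\ge h$,
$$\int|w(u)/\theta-F_p(v)|^2\,d\gamma=\theta^{-2}\int Q\,d\sigma\lesssim h^2+h^2/\tau\to0.$$
Since $b\lesssim1$, it follows that
$$\int|w(u)/\theta-F(v)|^2\,d\gamma\to0.\tag{27}$$

The functions $b$ are uniformly bounded and tend to $1$ in $\sigma$-measure. So (27) and the definition of $\theta$ give
$$\int|F|^2\,d\sigma=1.$$
Also $|z(u)-v|\to0$ uniformly on the support of $\gamma$. So (16) and (27) give
$$\int F(v)\,v^T\,d\sigma(v)=0.$$
Finally, the measure $\gamma(\mathcal B\times\cdot)$ has uniformly bounded density with respect to $\sigma$, and its total mass $\mu(\mathcal B)$ tends to $0$. Together with $\Omega\lesssim1$, (21) and (27), this gives
$$\theta^{-2}\int|w|^2\,\Omega\,d\mu=\int|F(v)|^2\,\Omega(u)\,d\gamma+o(1)\longrightarrow\frac d2.$$
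By (18) and (26),
$$\int|\nabla F|^2\,d\sigma\le\tfrac32(n-1).$$

On the other hand, each coordinate of $F$ is odd and orthogonal to the linear functions. It therefore contains only spherical harmonics of degree at least $3$. On these, the eigenvalues of the spherical Laplacian are at least $3(n+1)$. Since $\int|F|^2\,d\sigma=1$, we get $\int|\nabla F|^2\,d\sigma\ge3(n+1)$. This contradiction proves Theorem 1(b). ∎
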